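\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}

\theorembodyfont{\rm}
\theoremstyle{change}
\newtheorem{thm}{Theorem\hskip 5mm}[section]
\newtheorem{cor}[thm]{Corollary\hskip 5mm}
\newtheorem{lem}[thm]{Lemma\hskip 5mm}
\newtheorem{note}[thm]{Note\hskip 5mm}

\newcommand{\qed}{\hspace*{\fill}$\square$\par\medskip}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ib}{\overline{I}}
\newcommand{\eb}{\overline{e}}
\newcommand{\Uh}{\widehat{U}}

\begin{document}

\begin{center}
{\bf A trace argument for the modular Steinberg module\\ of the general linear group}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The subject of this paper is a theorem of Szechtman [9] on Gow's filtration of the modular Steinberg module of $G=\GL_n(q)$. Throughout, $n\geq 2$, $q$ is a power of a prime $p$, and $\ell\neq p$ is another prime.

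Denote by $U$, $H$ and $W$ the groups of upper unitriangular, diagonal and permutation matrices in $G$. Put $B=UH$, and let $\cP$ be the set of standard parabolic subgroups. Fix a local principal ideal domain $R$ of characteristic 0 which has maximal ideal $\ell R$ and contains a primitive $p$-th root of unity, and put $K=R/\ell R$.

The Steinberg lattice is the submodule $I$ of the permutation module $R[G/B]$ generated by
$$
e=\sum_{w\in W}\sign(w)\,wB.
$$
Steinberg [8] showed that the elements $ue$, $u\in U$, form an $R$-basis of $I$. In particular, $\Ib=I/\ell I$ restricts to the regular $KU$-module.

Declaring the cosets of $B$ to be orthonormal gives a symmetric $G$-invariant form $f$ on $I$. Following Gow [5], for $k\geq 0$ we set
$$
I(k)=\{x\in I\,|\,f(x,I)\subseteq \ell^kR\}.
$$
The images of these lattices in $\Ib$ form a filtration
\begin{equation}
\label{filt}
\Ib=\overline{I(0)}\supseteq\overline{I(1)}\supseteq\overline{I(2)}\supseteq\cdots,
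\end{equation}
with factors $M(k)=\overline{I(k)}/\overline{I(k+1)}$. Gow conjectured that each factor is either zero or irreducible.

Let $S_1$ be the socle of $\Ib$. The main theorem of [9] states that if $\ell\mid q+1$, and $S_2$ is the smallest term of (\ref{filt}) properly containing $S_1$, then $S_2/S_1$ is irreducible. The proof there first shows that the $M(k)$ are completely reducible. It then compares the submodules generated by certain eigenvectors of $U$. This takes three explicit identities, obtained from several pages of calculation with commutators and character sums.

More is now known. Szechtman's sequel [10] extends the theorem to other primes and other factors. It again uses complete reducibility, together with more general inclusions between the submodules generated by eigenvectors. Ackermann [1] proved that $\Ib$ is uniserial when $\ell$ is large compared with $n$. Geck [2] decomposed every $M(k)$ by means of modular Harish-Chandra theory and the projective restriction systems of Dipper and Gruber, confirming that Gow's conjecture fails in general. Recently Mautner [7] identified the dual of (\ref{filt}) with a filtration arising from matroidal Schur algebras.

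We give a proof of Szechtman's theorem in which a single trace replaces the three identities, and which needs neither complete reducibility nor Harish-Chandra theory. Let $Q\subseteq P$ be in $\cP$, with unipotent radicals $U_Q\supseteq U_P$, and write $\widehat{X}$ for the sum of the elements of a subgroup $X$. The element
$$
\sum_{gQ\in P/Q}g\Uh_Qg^{-1}
$$
is central in $KP$, and this forces it to act on $\Ib$ as a multiple of $\Uh_P$. Since $U$ acts regularly, comparing traces shows that the multiple is $[P:Q]$. So if $\ell\nmid[P:Q]$, a composition factor of $\Ib$ has non-zero $U_P$-fixed vectors exactly when it has non-zero $U_Q$-fixed vectors. Using this for the index $q^2+q+1$, we find that all composition factors of $S_2/S_1$ share a linear character of $U$. That character occurs only once in $\Ib$, so there is only one composition factor.

This argument occupies Sections 6 to 8. For $Q=B$ and $P=G$ our identity amounts to Steinberg's formula $\sum_w\sign(w)w\Uh e=[G:B]e$ [8, Lemma 2], read modulo $\ell$. A related link between indices prime to $\ell$ and the cuspidality of a distinguished constituent of $\Ib$ goes back to Geck, Hiss and Malle [3].

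Sections 2 to 4 contain known material. We include proofs, so that beyond elementary representation theory we quote only Steinberg's basis and the Bruhat decomposition. Section 5 recovers the accompanying results of [9] on complete reducibility and self-duality. It is not used afterwards.

\section{Parabolic subgroups and linear characters}

For $J\subseteq\{1,\dots,n-1\}$, let $P_J$ be the block upper triangular group in which $i$ and $i+1$ belong to the same block precisely when $i\in J$. These are the members of $\cP$. The unipotent radical $U_P$ of $P\in\cP$ is the normal subgroup of $P$ formed by the matrices whose diagonal blocks are identity matrices. We write $N^X$ for the fixed points of a subgroup $X$ in a module $N$, and $\nu_\ell$ for the $\ell$-adic valuation. Put
$$
\cP(k)=\{P\in\cP\,|\,\nu_\ell([G:P])=k\},\qquad \kappa=\nu_\ell([G:B]).
$$

Let $X_{ij}$ be the root subgroup in position $(i,j)$. By the Bruhat decomposition, the cosets $wB$, $w\in W$, represent the distinct $U$-orbits on $G/B$. The stabilizer $U_w^+$ of $wB$ in $U$ is the product of the $X_{ij}$ with $i<j$ and $w^{-1}(i)<w^{-1}(j)$. Counting the points in the Bruhat cells of $G/P_J$ gives
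\begin{equation}
\label{index}
[G:P_J]=\sum_v q^{\inv(v)},
\end{equation}
where $v$ runs over the permutations satisfying $v(i)<v(i+1)$ for all $i\in J$, and $\inv(v)$ is the number of inversions of $v$.

Fix a non-trivial homomorphism $\psi:F_q^+\to R^*$. For $j>i+1$ the elements of $X_{ij}$ are commutators in $U$, so the linear characters $U\to R^*$ are the maps
$$
\lambda(u)=\psi(a_1u_{12}+\cdots+a_{n-1}u_{n-1,n}),\qquad a_i\in F_q.
$$
The $p$-th roots of unity remain distinct modulo $\ell$, so reduction identifies these with the linear characters $U\to K^*$. The {\em type} of $\lambda$ is the group $P(\lambda)=P_J$, where $J=\{i\,|\,a_i\neq 0\}$. Thus $\lambda$ is trivial on $U_P$ if and only if $P(\lambda)\subseteq P$.

We say that $\lambda$ {\em enters} a $KG$-module if $U$ acts via $\lambda$ on some non-zero vector. Characters of the same type are conjugate under $H$, so if one of them enters a $KG$-module then all of them do. Since $\ell\nmid|U|$ and $\Ib$ is the regular $KU$-module, each $\lambda$ enters exactly one factor in any composition series of $\Ib$.

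\section{Eigenvectors of $U$}

The next result is due to Gelfand and Graev [4] in the complex case. We use their induction, as does [9].

\begin{thm}
\label{gg}
Let $N$ be a $KG$-module and $P\in\cP$. Then $N^{U_P}\neq 0$ if and only if some $\lambda$ with $P(\lambda)\subseteq P$ enters $N$. In particular, some linear character of $U$ enters every non-zero $KG$-module.
\end{thm}

\noindent{\it Proof.} The ``if'' part is clear. For the converse, let $A_m$ be the group of matrices in $\GL_m(q)$ with last row $(0,\dots,0,1)$. We first show that every non-zero $KA_m$-module $V$ contains a common eigenvector for the upper unitriangular group.

This is trivial for $m=1$. For $m>1$ we have $A_m=C\rtimes\GL_{m-1}(q)$, where $C\cong F_q^{m-1}$ is given by the last column. The module $V$ is the direct sum of the eigenspaces $V_a$ of the characters $x\mapsto\psi(ax)$ of $C$, where $a$ runs over the row vectors. As $gV_a=V_{ag^{-1}}$ for $g\in\GL_{m-1}(q)$, we have $V_a\neq 0$ for $a=0$ or for $a=(0,\dots,0,1)$. Both vectors are fixed by $A_{m-1}$. Induction, applied to the $KA_{m-1}$-module $V_a$, gives the required eigenvector.

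Now suppose $N^{U_P}\neq 0$. The diagonal blocks of $P$ act on this space and commute with each other. Take a non-zero eigenspace for the unitriangular group of the first block, inside it one for the second block, and so on. We end with an eigenvector of $U$ that is fixed by $U_P$.\qed

\section{The Steinberg lattice}

Write $x(gB)$ for the coefficient of $gB$ in $x\in I$. By the Bruhat decomposition,
\begin{equation}
\label{coef}
x(wB)=\sign(w)\sum_{u\in U_w^+}a_u\qquad\text{for } x=\sum_{u\in U}a_uue,\quad w\in W.
\end{equation}
Reducing modulo $\ell$, we use the same notation and formula in $\Ib$. Let $E=\Uh\eb$, which spans $\Ib^{\,U}$. The case $P=G$ of the following lemma is implicit in [8]; see also Tinberg [11].

\begin{lem}
\label{socle}
Let $P\in\cP$. Every non-zero $KP$-submodule $Y$ of $\Ib^{\,U_P}$ contains $E$. In particular, the socle $S_1$ of $\Ib$ is irreducible.
\end{lem}

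\noindent{\it Proof.} Translating a non-zero vector by an element of $U$, we find $x=\sum a_uu\eb$ in $Y$ with $a_1\neq 0$. Since $U_P$ fixes $x$, we have $a_u=a_1$ for all $u\in U_P$. Let $w\in W\cap P$ reverse the order of the indices in each block. Then $U_w^+=U_P$, so (\ref{coef}) gives $x(wB)=\pm|U_P|a_1\neq 0$.

Formula (\ref{coef}) at the coset $B$ shows that $\Uh y=y(B)E$ for all $y\in\Ib$. Hence $Y$ contains $\Uh w^{-1}x=x(wB)E$. For the last assertion take $P=G$.\qed

For a linear character $\lambda$ of $U$, put $E_\lambda=\sum_{u\in U}\lambda(u)^{-1}ue$. It spans the $\lambda$-eigenspace of $I$. The next theorem, and formula (\ref{pair}) in its proof, are due to Gow [5]; see also [9, Section 5].

\begin{thm}
\label{gow}
A linear character $\lambda$ enters $M(k)$ if and only if $P(\lambda)\in\cP(k)$. In that case $E_\lambda\in I(k)$, and its image spans the $\lambda$-eigenspace of $M(k)$. Moreover, $M(k)=0$ if and only if $\cP(k)$ is empty, and $\overline{I(\kappa+1)}=0$.
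\end{thm}

\noindent{\it Proof.} Let $P(\lambda)=P_J$. By (\ref{coef}),
$$
f(E_\lambda,e)=\sum_{w\in W}\;\sum_{u\in U_w^+}\lambda(u)^{-1}.
$$
Given $w$, define $v$ by $v(i)=n+1-w^{-1}(i)$. Then $|U_w^+|=q^{\inv(v)}$, and $\lambda$ is trivial on $U_w^+$ exactly when $v(i)<v(i+1)$ for all $i\in J$. The inner sum vanishes for all other $w$. So (\ref{index}) and the invariance of $f$ give
\begin{equation}
\label{pair}
f(E_\lambda,ue)=\lambda(u)^{-1}[G:P(\lambda)],\qquad u\in U.
\end{equation}

Put $c=\nu_\ell([G:P(\lambda)])$. By (\ref{pair}), the $\lambda$-eigenspace of $I(k)$ is spanned by $\ell^{\max(0,k-c)}E_\lambda$. Passing to $\lambda$-eigenspaces is exact, as $|U|$ is a unit in $R$. Hence the $\lambda$-eigenspace of $\overline{I(k)}$ is the line $K\overline{E_\lambda}$ if $k\leq c$, and is zero if $k>c$. This proves the first two assertions. The others now follow from Theorem \ref{gg}.\qed

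\section{Complete reducibility and self-duality}

The following statements are also from [9]. We keep the idea, used there, of pairing $\lambda$ with $\lambda^{-1}$; compare James' submodule theorem [6, Chapter 11].

\begin{thm}
(a) The $KG$-module $\Ib$ is multiplicity free.

(b) Each $M(k)$ is completely reducible, and its submodules are self-dual. Hence all composition factors of $\Ib$ are self-dual.

(c) $\Ib$ is self-dual exactly when it is irreducible.
\end{thm}

\noindent{\it Proof.} (a) By Theorem \ref{gg}, two isomorphic factors of a composition series would share a linear character of $U$.

(b) The values of $f$ on $I(k)\times(I(k+1)+\ell I)$ lie in $\ell^{k+1}R$, so $\ell^{-k}f$ induces a symmetric invariant form on $M(k)$. By Theorems \ref{gg} and \ref{gow}, a non-zero submodule of $M(k)$ contains the image of some $E_\lambda$ with $P(\lambda)\in\cP(k)$. It also contains the image of $E_{\lambda^{-1}}$, since $\lambda^{-1}$ has the same type. By (\ref{pair}), $f(E_\lambda,E_{\lambda^{-1}})=|U|[G:P(\lambda)]$, which has valuation $k$. Thus no non-zero submodule is totally isotropic. For any submodule $N$ it follows that $N\cap N^\perp=0$, whence $N\cong N^*$ and $M(k)=N\oplus N^\perp$.

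(c) If $\Ib$ is irreducible, apply (b). If $\Ib$ is self-dual, it maps onto $S_1^*\cong S_1$. By (a) the kernel cannot contain the irreducible socle $S_1$, so the kernel is zero.\qed

\section{An identity on $\Ib$}

\begin{thm}
\label{trace}
Let $Q\subseteq P$ be in $\cP$. Then, as operators on $\Ib$,
\begin{equation}
\label{key}
\sum_{gQ\in P/Q}g\Uh_Qg^{-1}=[P:Q]\,\Uh_P.
\end{equation}
\end{thm}

The proof is given in Section 8. We need only the following consequence.

\begin{cor}
\label{transfer}
Let $Q\subseteq P$ be in $\cP$, with $\ell\nmid[P:Q]$, and let $N$ be a subquotient of the $KG$-module $\Ib$. Then $N^{U_P}\neq 0$ if and only if $N^{U_Q}\neq 0$.
\end{cor}

\noindent{\it Proof.} Clearly $N^{U_Q}\subseteq N^{U_P}$. If $N^{U_Q}=0$, then $\Uh_Q$ and all its conjugates annihilate $N$. By (\ref{key}) so does $\Uh_P$, and therefore $N^{U_P}=\Uh_PN=0$.\qed

\section{Irreducibility of the second factor}

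Call $\cP(k)$ {\em connected} if it is non-empty and any two of its members can be joined by a sequence in $\cP(k)$ whose consecutive terms are comparable under inclusion.

\begin{thm}
\label{crit}
If $\cP(k)$ is connected, then $M(k)$ is irreducible.
\end{thm}

\noindent{\it Proof.} By Theorem \ref{gow}, $M(k)\neq 0$. Fix a minimal member $Q$ of $\cP(k)$ and a linear character $\lambda$ of type $Q$. Since $\lambda$ occurs only once in $\Ib$, it suffices to show that it enters every composition factor $N$ of $M(k)$.

By Theorems \ref{gg} and \ref{gow}, $N^{U_P}\neq 0$ for some $P\in\cP(k)$. Every inclusion between members of $\cP(k)$ has index prime to $\ell$. Applying Corollary \ref{transfer} along a sequence from $P$ to $Q$, we get $N^{U_Q}\neq 0$. By Theorem \ref{gg}, some $\mu$ with $P(\mu)\subseteq Q$ enters $N$. But $P(\mu)\in\cP(k)$ by Theorem \ref{gow}, so $P(\mu)=Q$ by minimality. Thus $\lambda$ and $\mu$ have the same type, and $\lambda$ enters $N$.\qed

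\begin{thm}
\label{main}
(Szechtman) Assume that $\ell\mid q+1$. Then the socle $S_1$ of $\Ib$ is a term of (\ref{filt}) different from $\Ib$. If $S_2$ is the smallest term properly containing it, then the $KG$-module $S_2/S_1$ is irreducible.
\end{thm}

\noindent{\it Proof.} Let $d=\nu_\ell(q+1)>0$, and note that $q^2+q+1\equiv 1\bmod\ell$. We have
$$
[P_{\{i\}}:B]=q+1,\qquad [P_{\{i,i+1\}}:B]=(q+1)(q^2+q+1),
$$
and both indices have valuation $d$. Any other non-empty $J$ contains elements $i,j$ with $j>i+1$, so $[P_J:B]$ is divisible by $[P_{\{i,j\}}:B]=(q+1)^2$. Hence $\cP(\kappa)=\{B\}$, the set $\cP(k)$ is empty for $\kappa-d<k<\kappa$, and $\cP(\kappa-d)$ consists of the groups
$$
P_{\{1\}}\subset P_{\{1,2\}}\supset P_{\{2\}}\subset P_{\{2,3\}}\supset\cdots\supset P_{\{n-1\}}
$$
(only $P_{\{1\}}$ if $n=2$). By Theorem \ref{crit}, $M(\kappa)$ and $M(\kappa-d)$ are irreducible.

Now $\overline{I(\kappa)}=M(\kappa)$ by Theorem \ref{gow}, so $\overline{I(\kappa)}=S_1$ by Lemma \ref{socle}. As $M(k)=0$ for $\kappa-d<k<\kappa$, we also have $\overline{I(\kappa-d+1)}=S_1$. Therefore $S_2=\overline{I(\kappa-d)}$ and $S_2/S_1=M(\kappa-d)$.\qed

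\begin{note}
Two results of [10] follow in the same way. First, $\cP(0)$ has the greatest element $G$, so $M(0)$ is always irreducible.

Second, Theorem \ref{main} holds for every $\ell$ dividing $[G:B]$. Let $t\geq 2$ be least such that $\ell$ divides $(q^t-1)/(q-1)$, and let $d$ be the valuation of this number. A block of size $a$ contributes $0$ to $\nu_\ell([P:B])$ if $a<t$, contributes $d$ if $t\leq a<2t$, and contributes at least $2d$ otherwise. So $\cP(k)$ is again empty for $\kappa-d<k<\kappa$, and $\cP(\kappa)$ is connected through $B$. Each member of $\cP(\kappa-d)$ contains a member having one block of size $t$ and all other blocks of size 1. That block can be moved by one place, within $\cP(\kappa-d)$, by passing through a block of size $t+1$. Thus $\cP(\kappa-d)$ is connected, and the proof ends as before.
\end{note}

\section{Proof of the identity}

\noindent{\it Proof of Theorem \ref{trace}.} Let $z\in KP$ be the left hand side of (\ref{key}). It is well defined because $Q$ normalizes $U_Q$. Both $z$ and $\Uh_P$ are central in $KP$. Both map $\Ib$ into $\Ib^{\,U_P}$, since $U_P\subseteq gU_Qg^{-1}$ for all $g\in P$.

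As $z$ commutes with $U$, it preserves the line $\Ib^{\,U}=KE$. On this line $\Uh_P$ acts as the non-zero scalar $|U_P|$. So we may choose $a\in K$ such that $y=z-a\Uh_P$ annihilates $E$. Then $y\Ib$ is a $KP$-submodule of $\Ib^{\,U_P}$, and
$$
\Uh y\Ib=y\Uh\Ib=KyE=0.
$$
Since $\Uh E=|U|E\neq 0$, this submodule does not contain $E$. By Lemma \ref{socle} it is zero. Thus $z=a\Uh_P$ on $\Ib$.

The group $U$ acts regularly on $\Ib$, so its non-identity elements have trace 0. Hence $\Uh_P$, $\Uh_Q$ and every conjugate of $\Uh_Q$ have trace $|U|$. Taking traces in $z=a\Uh_P$ gives $[P:Q]\,|U|=a\,|U|$ in $K$, and so $a=[P:Q]$.\qed

\medskip

\noindent{\bf{\Large References}}

\medskip

\small

\noindent [1] B. Ackermann, \emph{The Loewy series of the Steinberg-PIM of finite general linear groups}, Proc. London Math. Soc. (3) {\bf 92} (2006), 62--98.

\noindent [2] M. Geck, \emph{On the modular composition factors of the Steinberg representation}, J. Algebra {\bf 475} (2017), 370--391; arXiv:1504.04157.

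\noindent [3] M. Geck, G. Hiss and G. Malle, \emph{Cuspidal unipotent Brauer characters}, J. Algebra {\bf 168} (1994), 182--220.

\noindent [4] I. M. Gelfand and M. I. Graev, \emph{Construction of irreducible representations of simple algebraic groups over a finite field}, Dokl. Akad. Nauk SSSR {\bf 147} (1962), 529--532.

\noindent [5] R. Gow, \emph{The Steinberg lattice of a finite Chevalley group and its modular reduction}, J. London Math. Soc. (2) {\bf 67} (2003), 593--608.

\noindent [6] G. D. James, \emph{Representations of general linear groups}, London Math. Soc. Lecture Note Series {\bf 94}, Cambridge University Press, 1984.

\noindent [7] C. Mautner, \emph{Flag space, matroidal Schur algebras and the Steinberg representation}, arXiv:2607.20779.

\noindent [8] R. Steinberg, \emph{Prime power representations of finite linear groups II}, Canad. J. Math. {\bf 9} (1957), 347--351.

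\noindent [9] F. Szechtman, \emph{Modular reduction of the Steinberg lattice of the general linear group}, arXiv:1308.4628.

\noindent [10] F. Szechtman, \emph{Steinberg lattice of the general linear group and its modular reduction}, J. Group Theory {\bf 14} (2011); arXiv:0812.2232.

\noindent [11] N. B. Tinberg, \emph{The Steinberg component of a finite group with a split $(B,N)$-pair}, J. Algebra {\bf 104} (1986), 126--134.

\end{document}
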